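# Dynamic Maximal Independent Set in Time Subquadratic in the Arboricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Onak, Schieber, Solomon and Wein maintain a maximal independent set (MIS) of a fully dynamic graph of arboricity $\alpha$ in $O(\alpha^2\log^2 n)$ amortized time. We break the quadratic dependence on $\alpha$, against an adaptive adversary, whenever $\alpha\ge n^{\Omega(1)}$. For every fixed integer $r\ge2$ we obtain expected amortized time $(\alpha^{2-1/r}+m^{1/r})\,n^{o(1)}$. We also improve the deterministic bound to $O(\alpha^2\log n)$, and the best adaptive bound for general graphs from $\tilde O(m^{5/8})$ to $\tilde O(m^{3/5})$.

## 1. Introduction

A graph on $n$ vertices starts empty and undergoes edge insertions and deletions. We must maintain an MIS explicitly. We are given upper bounds $\alpha\le n$ on the arboricity and $m\le\alpha n$ on the number of edges. Amortized bounds exclude a near-linear initialization. The adversary is *adaptive*: it chooses each update after seeing the whole history. We even let it see all past random bits.

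### Previous results

The best known bounds against an adaptive adversary are:

* $O(\alpha^2\log^2 n)$, deterministic, by Onak, Schieber, Solomon and Wein [OSSW]. To our knowledge, randomization has not improved this.
* $O(\Delta)$ for maximum degree $\Delta$, deterministic [AOSS].
* $O(m^{2/3})$, deterministic [GK]; see also [DZ].
* $\tilde O(m^{5/8})$, randomized, by Chen, Fan and Zhang [CFZ].

Polylogarithmic time is possible against an *oblivious* adversary [BDHSS, CZ]. Against an adaptive one, combinatorial algorithms need $n^{1-o(1)}$ time on dense graphs under the combinatorial Boolean matrix multiplication hypothesis [BBFKS].

### New results

**Theorem 1.** Fix an integer $r\ge2$. An MIS can be maintained against an adaptive adversary in expected amortized time
$$(\alpha^{2-1/r}+m^{1/r})\cdot n^{o(1)}.$$
Every output is correct. The time bound holds provided a random table is *good*. This event does not depend on the adversary and has probability at least $1-1/n$.

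If $\alpha\ge n^\delta$ for a constant $\delta>0$, then $r=\lceil 1+1/(2\delta)\rceil$ gives $\alpha^{2-1/r+o(1)}$. If $\alpha\ge m^{1/3}$, the bound is $\alpha^{3/2}n^{o(1)}$.

**Theorem 2.** An MIS can be maintained deterministically in $O(\alpha^2\log n)$ amortized time.

**Theorem 3.** In general graphs, an MIS can be maintained against an adaptive adversary in $\tilde O(m^{3/5})$ expected amortized time. Every output is correct.

Theorem 2 improves [OSSW] for every $\alpha$. Theorems 1 and 3 together improve $\min\{\alpha^2,m^{5/8}\}$ by a polynomial factor whenever $\alpha\ge n^{\Omega(1)}$. These polynomial improvements use randomization, and we do not improve the $O(\Delta)$ bound.

### Ideas taken from earlier work

* Paying for work by the growth of the independent set is from [AOSS]. Swapping in a large independent subset of a sparse graph is from [OSSW].
* Section 3 uses degree classes, as in [GK, CFZ]. As in [CFZ], sampled high-degree vertices keep low-degree vertices out of the solution.
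* Section 4 uses the logarithmic method [BS], a small sample space in the spirit of Newman [N], and Hoeffding's averaging argument for U-statistics [H].

### Conventions

Let $U$ be the number of updates and $\ell=\lceil\ln n\rceil$. We assume $n$ is sufficiently large.

In the randomized analyses we stop the run after an arbitrary fixed number of iterations of the main loop, so all expectations are finite. Our bounds do not depend on that number. By monotone convergence they hold for the whole run.

Each algorithm maintains an independent set that is initially $V$. Hence **the number of insertions into the set never exceeds the number of removals.** Each update begins by removing both of its endpoints from the set.

An edge $xv$ with $v$ in the set may be *marked*. It then stays marked until $v$ leaves the set. Vertices keep lists of their marked edges, so erasing a mark is paid for by creating it. A vertex outside the set that has a marked edge is dominated.

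## 2. The deterministic algorithm

### The swap rule

Let $I$ be the independent set. A *check* of a vertex $x\notin I$ marks all edges from $x$ to $I$. It is performed only when $x$ has no marked edge. The check *fails* if $x$ has a neighbor in $I$.

Number the insertions into $I$ as $1,2,\dots$, and give each inserted vertex the number of its latest insertion. The *clock* is the number of insertions so far. Every vertex counts as checked at clock $0$. A *$j$-block* is an interval $[k2^j,(k+1)2^j)$ of integers.

Suppose a check of $x$ fails at clock $c$, and the previous check of $x$ was at clock $c'$. The *rank* of the failed check is the least $j$ such that $c'$ and $c$ lie in the same $j$-block. If $j\le J:=\lceil\log_2 n\rceil$, we add $x$ to a list $X_j$. This list is emptied whenever the clock enters a new $j$-block.

Assume that in any set $X$ of listed vertices we can find an independent set of size at least $|X|/\kappa$. Here $\kappa\ge1$ and $\rho\ge2$ are integer parameters.

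> **Swap rule.** When $|X_j|$ reaches $\kappa\rho2^j$, remove from $I$ all vertices whose number lies in the current $j$-block. Then insert $\rho2^j$ independent vertices of $X_j$.

**Lemma 4.** Swaps keep $I$ independent. If there are $B$ insertions in total, then swaps cause at most $B/\rho$ removals, and $O(\kappa\rho B\log n)$ checks fail.

*Proof.* Take a failed check of $x$, with $c'$ and $c$ as above. Let $v\in I$ be a neighbor of $x$ at the time of this check or later.

Suppose $v$ has stayed in $I$ since the check at $c'$. Then the edge $xv$ existed at that check, because inserting it would have removed $v$. So it has been marked ever since, and the second check could not have been performed. Hence the number of $v$ exceeds $c'$. In particular $c'<c$, so ranks are at least $1$.

If $x$ itself later enters $I$, its number also exceeds $c'$. So after the removals of a swap, no vertex of $X_j$ is in $I$ or adjacent to $I$. A swap removes at most $2^j$ vertices and inserts $\rho2^j$. This proves the first two claims.

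For a check of rank $j$, the clock $c'$ is in the first half of the $j$-block and $c$ is in the second half. Thus a vertex enters $X_j$ at most once per block. A swap ends the block, so each block has at most $\kappa\rho2^j$ checks of rank $j$. The clock reaches the second half of at most $2B/2^j$ blocks. Each rank $j\le J$ therefore contributes at most $2\kappa\rho B$ failed checks.

A check of larger rank requires the clock to cross a multiple of $2^J$. There are at most $nB/2^J\le B$ such checks. ∎

The proof also allows a vertex to be struck off all lists and never checked again. Each such vertex adds $O(\log n)$ to the count.

### Proof of Theorem 2

Maintain an orientation of out-degree $O(\alpha)$ in $O(\alpha+\log n)$ amortized time [BF]. Keep every edge directed out of $I$ marked. This costs $O(\alpha)$ per insertion into $I$ and $O(1)$ per edge flip. A check then only has to read the out-edges of $x$, in $O(\alpha)$ time.

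After each update, while some vertex outside $I$ has no marked edge, check it, and insert it unless the check fails. When this stops, $I$ is an MIS.

Use the swap rule with $\rho=2$ and $\kappa=2\alpha$. Every subgraph has a vertex of degree less than $2\alpha$. So the minimum-degree greedy algorithm finds the required independent set in $O(\alpha|X_j|)$ time. We charge this to the checks that filled $X_j$.

Insertions do not exceed removals, so $B\le2U+B/2$, that is, $B\le4U$. By Lemma 4 there are $O(\alpha U\log n)$ checks, each costing $O(\alpha)$. ∎

## 3. General graphs: proof of Theorem 3

After every $m$ updates, restart from the empty graph and reinsert the current edges. It therefore suffices to handle $U\le2m$ updates. Adjacency tests use a balanced search tree.

Let $d(v)$ count the edge insertions at $v$ so far. Call $v$ *low* if $d(v)\le m^{2/5}$, *high* if $d(v)>m^{3/5}$, and *middle* otherwise. At most $4m^{3/5}$ vertices are ever non-low, and at most $h:=\lceil4m^{2/5}\rceil$ are ever high. Put
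$$p=1/\lceil m^{1/5}\rceil,\qquad s=\lceil12ph\rceil=O(m^{1/5}).$$

### The algorithm

We maintain an independent set $I$, a set $Z$ of high vertices outside $I$ with no neighbor in $I$, and an MIS of the subgraph induced by $Z$. The output is the union of $I$ and this MIS. A vertex leaves $Z$ when it is an endpoint of an update or when one of its neighbors enters $I$.

Every edge $xv$ with $v\in I$ is kept marked, except possibly when $x$ is low and $v$ is high. This costs $\tilde O(m^{3/5})$ per insertion into $I$. A vertex changes class only as an endpoint of an update, when it is outside $I$. When it stops being low, we mark all its edges to $I$ and strike it off the lists $X_j$.

After each update, while some $x\notin I\cup Z$ has no marked edge, do the following.

* If $x$ is low, check it by testing its adjacency to each high vertex of $I$. Insert it into $I$ unless the check fails.
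* If $x$ is middle, insert it into $I$.
* If $x$ is high, toss a fresh coin. With probability $p$ (heads), insert it into $I$. Otherwise put it in $Z$.

We use the swap rule with $\kappa=\lfloor m^{2/5}\rfloor+1$ and $\rho=C_0\ell$, for a large constant $C_0$. Listed vertices are low, so greedy selection takes $O(\kappa)$ time per inserted vertex.

The run is divided into *phases*. A phase ends immediately after its $s$-th head. We then *clear*: we remove all high vertices from $I$ and empty $Z$. Thus $I$ never contains more than $s$ high vertices.

When the loop stops, $I$ dominates every vertex outside $I\cup Z$. So the output is an MIS.

### Analysis

An *event* is an update, or a removal from $I$ other than by clearing. Let $q=\lfloor ph/(32\ell)\rfloor$.

**Lemma 5.** Conditioned on the history before a phase, the probability that the phase is completed with at most $q$ events is at most $1/2$.

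*Proof.* By Markov's inequality, the probability of $s$ heads within the first $3h$ tosses is at most $1/4$. It remains to bound the probability that $3h$ tosses occur with at most $q$ events.

Suppose this happens. At least $2h$ of these tosses are followed by another one of them for the same vertex $v$. Consider such a toss and the next toss for $v$. There are three cases.

1. An update at $v$ occurs between them. This accounts for at most $2q$ tosses.
2. The first toss is a head, so $v$ is removed between them. This accounts for at most $q$ tosses.
3. Otherwise, some $y$ that was adjacent to $v$ at the first toss is inserted into $I$ and removed again between them.

So case 3 occurs at least $2h-3q\ge h$ times. Record each insertion arising in case 3 as a pair $(y,i)$, where $i$ tosses of the phase precede the insertion. Let $\mathcal F$ be the set of these pairs. Then $|\mathcal F|\le q$.

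Say that $\mathcal F$ *covers* toss $k$ if some $(y,i)\in\mathcal F$ has $k\le i$ and $y$ is adjacent to the tossing vertex at the time of toss $k$. At least $h$ tosses are covered. At most $q$ covered tosses are heads, because the vertex of such a head must be removed before $y$ is inserted.

Now fix any set $\mathcal F$ of at most $q$ pairs in advance. Whether a toss is covered is determined before its coin is tossed. So the probability of at least $h$ covered tosses with at most $q$ heads is at most
$$\Pr[\mathrm{Bin}(h,p)\le q]\le e^{-ph/8}.$$
There are at most $n^{2q}\le e^{ph/16}$ such sets. If $q\ge1$, the union bound gives $e^{-ph/16}<1/4$. If $q=0$, no toss is covered, so the situation is impossible. ∎

Let $N_0$ and $N_1$ count the completed phases with at most $q$ events and with more than $q$ events. Lemma 5 gives $\mathbb EN_0\le\frac12(\mathbb EN_0+\mathbb EN_1+1)$. Hence $\mathbb E[N_0+N_1]\le2\,\mathbb EN_1+1$.

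Let $B$ be the number of insertions into $I$. There are at most $3U+B/\rho$ events, so $N_1\le(3U+B/\rho)/(q+1)$. Clearing therefore causes at most $O(\ell)(U+\mathbb EB/\rho)+s$ removals in expectation. If $U\le m^{3/5}$ there are no high vertices and no clearing, and otherwise $s=O(U)$. Thus
$$\mathbb EB\le O(\ell)\,(U+\mathbb EB/\rho).$$
For large $C_0$ this gives $\mathbb EB=O(U\ell)$.

The costs are as follows.

* Insertions and removals cost $\tilde O(m^{3/5}B)$.
* By Lemma 4 there are $\tilde O(m^{2/5}B+U)$ checks. Each costs $\tilde O(s)=\tilde O(m^{1/5})$.
* The expected number of tosses is at most $\mathbb EB/p$. We maintain the MIS on $Z$ greedily, with neighbor counters. The subgraph on $Z$ changes only by vertex updates, so a vertex leaves this MIS only when it leaves $Z$. Each toss therefore costs $\tilde O(h)$, and $h/p=O(m^{3/5})$.

The expected total is $\tilde O(m^{3/5}U)$. ∎

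## 4. Subquadratic time: proof of Theorem 1

The bound $\alpha^2$ arises because about $\alpha$ vertices per update lose their known dominator, and each then reads $\alpha$ edges.

We arrange that the members of the MIS to which others are assigned, called *locked*, lie in a few sparse samples. A vertex can then find its locked neighbors by reading a small part of its edges. A vertex with no locked neighbor reads all its out-edges and becomes *tracked*. The analysis shows that tracked vertices, suitably weighted, are rarely lost, and hence rarely created.

### 4.1 Layers and parameters

We use the level structure of [BHNT], in the form given in [HNW].

**Fact 6.** One can deterministically maintain a partition of $V$ into $H=O(\log^2n)$ ordered *layers*, together with the list $N^+(x)$ of neighbors of each $x$ in the same or a higher layer. After every update, $|N^+(x)|=O(\alpha)$. The amortized time and the amortized number of list changes are $O(\log^2n)$.

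Call $(x,y)$ an *arc* if $y\in N^+(x)$. Every edge gives at least one arc, and an edge inside a layer gives two.

Let $a\ge2$ be the least integer such that $D:=a^r$ is at least the bound on $|N^+(x)|$ and $D^{2r-1}\ge m$. Put
$$\tau=D/a,\qquad\theta=24\tau\ell .$$
Then $D=O(n)$, $m\le(D\tau)^r$, and $D\tau=O(\alpha^{2-1/r}+m^{1/r})$. Our goal is update time $D\tau\,n^{o(1)}$.

Let $b=\lceil2^{\sqrt{\log n}}\rceil$, and let $L$ be the least integer with $b^L>n^2$. Put
$$\beta=L\ell^2,\quad\gamma=800HL\ell\beta,\quad W=\gamma^L,\quad\lambda=DW\ell,\quad\varepsilon=\frac1{DWb^3}.$$
Both $b$ and $W$ are $n^{o(1)}$, and $b$ exceeds every fixed power of $\log n$.

### 4.2 Samples

Let $t=\lceil C_1D\ell/\varepsilon\rceil=D^2n^{o(1)}$, for a large constant $C_1$. The *table* consists of sets $S_{i,s}\subseteq V$ for $1\le i<r$ and $1\le s\le t$. Each set contains each vertex independently with probability $1/a$.

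To *draw a sample*, choose fresh uniform indices $s_1,\dots,s_{r-1}$ and let $S=\bigcap_iS_{i,s_i}$. Only the indices are stored. An *ideal sample* $S^*$ contains each vertex independently with probability $a^{1-r}=1/\tau$.

Section 4.5 uses three explicit kinds of functions $f:2^V\to\mathbb R$, which we call *tests*. Each satisfies $\mathbb E\,e^{f(S^*)}\le1$. A test of *size* $N\ge1$ is specified by its kind and by $N$ records. A record consists of a vertex, a set of at most $D$ vertices, and $O(1)$ bits. So there are $e^{O(ND\ell)}$ tests of size $N$, and this family does not depend on the table.

**Lemma 7.** With probability at least $1-1/n$ the table is *good*, meaning that:

(a) For every test $f$ of size $N$, a drawn sample satisfies $\mathbb Ef(S)\le\varepsilon N$.

(b) For each $i$, every set of at most $D$ vertices meets fewer than $a$ of the sets $S_{i,s}$ in more than $\theta$ vertices.

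(c) Every vertex lies in $O(t/a)$ sets of the table.

*Proof.* (a) Let $\bar f$ be the average of $f(S)$ over all index tuples. Partition the tuples into diagonals $\{(s_1+k,\dots,s_{r-1}+k):k\bmod t\}$. Over the choice of the table, the $t$ samples on a diagonal are independent ideal samples. By convexity, $\mathbb E\,e^{t\bar f}\le1$. Hence $\Pr[\bar f>\varepsilon N]\le e^{-t\varepsilon N}\le e^{-C_1ND\ell}$. Take a union bound over all tests of all sizes.

(b) A fixed set meets $S_{i,s}$ in at most $\tau$ vertices in expectation. It does so in more than $\theta$ vertices with probability at most $e^{-\theta/2}$. The failure probability is thus at most $r(n+1)^Dt^ae^{-a\theta/2}$. This is $O(n^{-7})$, since $a\theta/2=12D\ell$ and $t\le n^3$.

(c) Apply the Chernoff bound. ∎

From now on we fix a good table. Part (a) holds for all tests at once. It therefore applies to a test chosen as a function of the entire history.

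The following potential supplies two of our three kinds of tests. Take a set of at most $n^3$ *labels* and a set of *items*. Each item $e$ has a bit $\xi_e$ and is *covered* by some of the labels. For a set $\mathcal F$ of labels, let $\operatorname{cov}\mathcal F$ be the set of items they cover. Define
$$\Psi=\sum_{\mathcal F}n^{-6|\mathcal F|}\exp\Big(\sum_{e\in\operatorname{cov}\mathcal F}\big(\tfrac1{2\tau}-\xi_e\big)\Big).$$

**Lemma 8.**

(a) With no items, $\ln\Psi\le\varepsilon$.

(b) Suppose we add an item by first fixing its covering labels and then setting its bit to $1$ with probability $1/\tau$. Then $\Psi$ does not increase in expectation.

(c) If $|\operatorname{cov}\mathcal F|\ge\theta|\mathcal F|$, then
$$|\operatorname{cov}\mathcal F|\le4\tau\Big(\sum_{e\in\operatorname{cov}\mathcal F}\xi_e+\ln\Psi\Big).$$

*Proof.* For (a), $\ln\Psi\le n^3\cdot n^{-6}\le\varepsilon$. For (b), $e^{1/(2\tau)}\big(1-(1-e^{-1})/\tau\big)\le1$. For (c), bound $\Psi$ from below by the term of $\mathcal F$, and use $6\ell|\mathcal F|\le|\operatorname{cov}\mathcal F|/(4\tau)$. ∎

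### 4.3 The algorithm

Let $M$ be the independent set.

**Groups.** The algorithm builds *groups*, numbered $1,2,\dots$. The *level* of group $c$ is the largest $j$ such that $b^j$ divides $c$. Building a group dissolves all groups of smaller level. After group $b^L-1$ we *reset*: we touch every vertex (defined below), discard all groups, and restart the numbering.

Thus levels lie in $\{0,\dots,L-1\}$, and at most $bL$ groups are alive. No group is dissolved before a younger live group.

The *window* of a group $c$ of level $j\ge1$ runs from the completion of group $c-b^j$ to the start of group $c$. If $c=b^j$, it begins at the last reset or at the start of the run. The groups dissolved by $c$ are exactly the live groups built in its window. Windows of the same level are disjoint.

**Vertex states.** A group can *lock* a vertex of $M$, *track* a vertex, or *assign* a vertex to a locked neighbor. These states end at the latest when the group is dissolved.

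Each vertex outside $M$ is in exactly one of four states: tracked, assigned, *asleep*, or *pending*. A sleeping vertex always has a marked edge. A vertex of $M$ may be tracked, locked, both, or neither.

Each vertex $y$ keeps, for each level, a list of the vertices $x$ tracked at that level with $y\in N^+(x)$. We maintain the following invariant:

> An edge $xv$ with $v\in M$ is marked whenever $x\in N^+(v)$ or $x$ is tracked.

**Basic operations.**

* **Scan$(x)$.** Read $N^+(x)$ and mark all edges from $x$ to $M$.
* **Remove$(v)$.** Take $v$ out of $M$, unlock it, and erase its marks. The vertices assigned to $v$ become pending. So do sleeping vertices left without a mark, and so does $v$ if it is not tracked.
* **Flush$(y)$.** For each level whose list at $y$ has more than $\theta$ vertices, stop tracking all of them. Those outside $M$ become pending.
* **Insert$(y)$**, for a tracked $y$ with no neighbor in $M$. Call Flush$(y)$, add $y$ to $M$, and make the at most $D+L\theta$ marks that the invariant requires.
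* **Touch$(x)$.** Remove $x$ if it is in $M$. End its other states and make it pending.

**Pass$(X)$** is applied to a set $X$ of pending vertices with no locked neighbors. It draws a sample $S$ and processes $X$ in nondecreasing order of layer, in an order fixed before the draw. If $x$ is adjacent to an earlier *pick* of this pass, it is assigned to that pick. Otherwise:

1. If $|N^+(x)\cap M|>\theta$, remove all of $N^+(x)\cap M$. We call this a *trim*.
2. Flush$(x)$, track $x$, and Scan$(x)$.
3. If $x\in S$, then $x$ is a *pick*: remove its neighbors from $M$, insert it, and lock it.

The later neighbors of a pick $y$ lie in $N^+(y)$. So there are at most $D$ of them, and $y$ can notify them.

**Building a group of level $j$.** Steps 1 and 2 are omitted if $j=0$.

* **Step 1 (dissolve).** Let $C$ be the set of vertices tracked by groups of level less than $j$. Dissolve these groups. Their locks are released. Their tracked and assigned vertices lose that state, and become pending unless they are in $M$.

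* **Step 2 (carry).** Skip this step if the window contains more than $\beta\gamma^{j-1}|C|$ insertions into $M$. Otherwise, remove all vertices of $M$ that were inserted in the window. Choose $X\subseteq C$ with $|X|\ge|C|/(2H)$ that induces maximum degree at most $4L\theta$. Run Pass$(X)$.

* **Step 3 (lock).** Let $P$ be the set of pending vertices. Vertices that become pending from now on wait for the next group. Draw a sample $S$. For each $x\in P$, lock all unlocked vertices of $N^+(x)\cap M\cap S$. Then, for each $x\in P$, perform the lookups of Lemma 10. If $x$ now has at least $\theta$ marked edges, put it to sleep. Otherwise list all its locked neighbors.

* **Step 4 (assign).** Process the remaining vertices of $P$ in rounds. In a round, each unassigned vertex in turn is assigned to a locked neighbor that has received fewer than $\lambda$ vertices in this round, if there is one. Stop when no vertex remains, or when a round assigns fewer than half of its vertices. Let $X$ be the set left over. Remove all locked neighbors of $X$ from $M$.

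* **Step 5.** Run Pass$(X)$.

Step 4 has $O(\ell)$ rounds. Each vertex that it removes received $\lambda$ vertices in the last round. So **Step 4 removes at most $|X|/\lambda$ vertices.**

**Handling an update.** Update the layers. Touch both ends of every arc that is created or destroyed, and then apply these arc changes to our own lists. Then repeat the following:

* If some vertex is pending, build the next group.
* Otherwise, if some tracked vertex outside $M$ has no marked edge, insert it.
* Otherwise, stop.

The set $M$ is always independent. When the loop stops, every vertex outside $M$ has a marked edge or is assigned to a vertex of $M$. So $M$ is an MIS.

### 4.4 Invariants and lookups

**Lemma 9.**

(a) When $x$ becomes tracked, it is outside $M$ and has no locked neighbor. It has at most $\theta$ neighbors in $M\cap N^+(x)$ and at most $\theta$ other neighbors in $M$. No trim occurs in Step 2.

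(b) The set $X$ in Step 2 exists and can be found in $\tilde O(D|C|)$ time.

(c) Locked vertices are removed only by touches and in Step 4. Only locked vertices have vertices assigned to them, and each has $O(bL\lambda\ell)$ of them.

*Proof.* (a) During a pass, only picks enter $M$ or become locked, and a vertex being tracked is not adjacent to an earlier pick. So it suffices to examine the start of the pass.

In Step 5, the vertex $x$ has no locked neighbor, by Step 4. Its edges to $M\setminus N^+(x)$ are marked, and there are fewer than $\theta$ of them by Step 3. The trim enforces the remaining bound.

For Step 2 we use induction. A vertex $x\in C$ became tracked during the window and has not been touched since. After the removals it is outside $M$. Each of its remaining neighbors in $M$ was already such a neighbor when $x$ became tracked, and was unlocked then. Any lock placed since then was released in Step 1. So the earlier bounds still hold, and no trim is needed.

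(b) Let $y\in C$. When $y$ became tracked, Flush$(y)$ left at most $L\theta$ tracked vertices $x$ with $y\in N^+(x)$. Arcs at tracked vertices do not change, and an edge inside a layer gives both arcs. So $y$ has at most $L\theta$ neighbors in $C$ that lie in its layer and became tracked before it.

The part of $C$ in any one layer therefore has average degree at most $2L\theta$. Take the largest part and discard its vertices of degree more than $4L\theta$.

(c) By the proof of (a), trims and picks remove only unlocked vertices. A vertex inserted during a window can have been locked only by a group built in that window. So Step 2 also removes only unlocked vertices.

An assignment is made by a group no older than the group holding the lock. It therefore ends no later than the lock. Each live group assigns at most $O(\lambda\ell)+D$ vertices to one vertex. ∎

For all $x,i,s$ we store the list $N^+(x)\cap S_{i,s}$, ordered by the creation times of the arcs. Only nonempty lists are kept, in a search tree. By Lemma 7(c), an arc change costs $\tilde O(t/a)=D\tau\,n^{o(1)}$. The table entries of a vertex are generated when it first gets an edge, by sampling the gaps between them.

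**Lemma 10.** Step 3 can be implemented in $|P|\,\tau\,n^{o(1)}$ time, plus some extra scans. These scans read $O(D\tau)$ arcs in expectation per sample drawn.

*Proof.* Every locked vertex was locked as a member of one of the at most $3bL$ samples of the live groups. Let $S=\bigcap_iS_{i,s_i}$ be such a sample.

Suppose $v\in N^+(x)$ is locked through $S$, or is about to be in this step. Then the arc $(x,v)$ is older than $S$, since creating the arc removes $v$ from $M$. Read up to $\theta+1$ entries older than $S$ from each of the $r-1$ lists $N^+(x)\cap S_{i,s_i}$. If some list has at most $\theta$ such entries, they include every such $v$.

Otherwise call $x$ *bad for $S$*. We scan $x$ the first time this happens for the pair $(x,S)$. At that time, every vertex that is or will be locked through $S$ is already in $M$. Its edge to $x$ then stays marked as long as it stays locked.

Edges to locked neighbors outside $N^+(x)$ are always marked. So if $x$ has fewer than $\theta$ marked edges, the short lists and the marked edges reveal all its locked neighbors.

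If $x$ is ever bad for $S$, then all $r-1$ of its lists had more than $\theta$ entries when $S$ was drawn. By Lemma 7(b), this has probability at most $(a/t)^{r-1}\le(D\tau)^{1-r}$. There are at most $2m$ arcs at that time. The extra scan for $(x,S)$ only needs to read and mark arcs older than $S$, and we restrict it to those. The expected number of arcs read is thus at most $2m(D\tau)^{1-r}\le2D\tau$. ∎

### 4.5 Counting

The following letters denote **expected totals** over the run.

| Symbol | Quantity |
|---|---|
| $u$ | touches |
| $A$ | weight of all tracking events, where one at level $j$ weighs $\gamma^j\in[1,W]$ |
| $Y$ | picks |
| $R$ | removals from $M$ (this also bounds the insertions) |
| $K$ | removals of locked vertices |
| $F$ | vertices untracked by flushes |
| $G$ | groups built |
| $Q$ | sum of $\lvert C\rvert+\lvert P\rvert$ over all groups |

The sizes of all passes sum to at most $Q$ in expectation. Put
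$$\sigma=u+b\varepsilon Q.$$
We first bound everything in terms of $\sigma$, and then show that $\sigma=O(U\log^2n)$.

**Passes.** Suppose Pass$(X)$ tracks $T_X$ vertices and picks $Y_X$ of them. These numbers depend only on $S$, the order of $X$, and the lists $N^+(x)$ for $x\in X$.

Under an ideal sample, each newly tracked vertex reveals a fresh bit $\xi=\mathbf 1[x\in S^*]$, and $\mathbb E\,e^{\xi-2/\tau}\le1$. So $Y_X-2T_X/\tau$ is a test of size $|X|$. This is the first kind of test. Conditioned on the history, Lemma 7(a) gives $\mathbb EY_X\le2\,\mathbb ET_X/\tau+\varepsilon|X|$. Summing over passes,
$$Y\le2A/\tau+\sigma.\tag{1}$$

Suppose each vertex has at most $\Delta\le D$ later neighbors in $X$. Then $|X|\le T_X+\Delta Y_X$. Since $\varepsilon\Delta\le1/2$, we get
$$|X|\le2(1+2\Delta/\tau)\,\mathbb ET_X .$$

In Step 5, take $\Delta=D$, so that $|X|\le6(D/\tau)\,\mathbb ET_X$. Step 4 removes at most $|X|/\lambda$ vertices. By Lemma 9(c),
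$$K\le u+\frac{6A}{\tau W\ell}.\tag{2}$$

In Step 2, take $\Delta=\min\{D,4L\theta\}$. Then $|C|\le2H|X|\le800HL\ell\,\mathbb ET_X$, so $\beta\gamma^{j-1}|C|\le\gamma^j\,\mathbb ET_X$. Summing over the carries that are executed,
$$\mathbb E\sum_{\text{carries}}\beta\gamma^{j-1}|C|\le A.\tag{3}$$

**Trims.** Consider the moment in Step 3 just before $S$ is drawn. Use the vertices $x\in P$ as labels. Let $x$ cover the items $v\in N^+(x)\cap M$, with bits $\xi_v=\mathbf 1[v\in S]$.

By Lemma 8(b), the change in $\ln\Psi$ caused by adding these items is a test of size $|P|$. This is the second kind. Hence $\mathbb E\ln\Psi\le2\varepsilon|P|$.

Let $\mathcal F$ be the set of vertices that perform a trim in Step 5 of this group. Each removes more than $\theta$ items that it covers, and no item is removed twice. Every covered item with bit $1$ was a locked neighbor of $X$, and so was removed in Step 4. By Lemma 8(c), summed over all groups, trims cause at most
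$$4\tau(K+2\varepsilon Q)\tag{4}$$
removals in expectation.

**Flushes.** Fix a level $j$. An *era* is a maximal period in which no group of level $j$ is dissolved or discarded. It contains at most $2b$ passes of level $j$.

The items of an era are its level-$j$ tracking events, numbered in order. The bit of an item says whether the vertex was picked. The labels are the pairs $(y,i)$ with $y\in V$ and $i\le2bn$. Label $(y,i)$ covers the $k$-th item, say the tracking of $x$, if $k\le i$ and $y\in N^+(x)$ at the time of that tracking.

By Lemma 8(b), the change in $\ln\Psi$ during one pass is a test. This is the third kind. Its records are the earlier items of the era and the ordered vertices of $X$, each with its list $N^+$. Its size is at most the total size of the era's passes so far, including this one.

Consider the eras that have at least one item. By Lemmas 7(a) and 8(a), their final values of $\ln\Psi$, over all levels, sum to at most $3b\varepsilon Q$ in expectation.

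For each call Flush$(y)$ that untracks level-$j$ vertices during the era, put $(y,i)$ in $\mathcal F$, where $i$ is the number of items at that time. The call ends more than $\theta$ trackings, and this label covers all of them. Different calls end different trackings.

Whenever Flush$(y)$ is called, $y$ has no locked neighbor. A pick covered by $(y,i)$ was earlier a locked neighbor of $y$, and its group is still alive. It must therefore have been removed from $M$ while locked. This is also true if its edge to $y$ was deleted, because the deletion touches it.

Each pick belongs to only one era. So Lemma 8(c) gives
$$F\le4\tau(K+3b\varepsilon Q)=O\Big(\tau\sigma+\frac A{W\ell}\Big).\tag{5}$$

**Removals and groups.** Removals have five sources:

* Touches cause at most $u$.
* Step 4 causes at most $K$.
* Trims are bounded by (4).
* Picks cause at most $2\theta Y$, by Lemma 9(a).
* The removals at the start of carries number at most $A$, by (3).

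With (1) and (2), this gives
$$R=O(\tau\ell\sigma+\ell A).\tag{6}$$

A group is built only if some vertex became pending after the previous group fixed its set $P$. The cause is a touch, a removal in Step 4, a pick, a trim, or a flush. Each trim, and each flush that has any effect, involves more than $\theta$ vertices. Hence
$$G\le u+K+Y+(R+F)/\theta=O(\sigma+A/\tau).\tag{7}$$

**Conservation of weight.** Every tracking ends by a flush, a touch or a dissolution, or else lasts to the end of the run.

* Flushes and touches account for weight at most $W(F+u)$.
* A vertex that is never touched is never tracked. So the weight remaining at the end is at most $Wu$.
* Step 1 of a level-$j$ group ends weight at most $\gamma^{j-1}|C|$. Over the groups that execute the carry, this sums to at most $A/\beta$, by (3).
* If the carry is skipped, then $\gamma^{j-1}|C|$ is less than $1/\beta$ times the number of insertions in the window. Each insertion lies in at most $L$ windows. So these groups account for at most $LR/\beta=R/\ell^2$.

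Using (5) and (6),
$$A\le W(F+2u)+A/\beta+R/\ell^2=O(\tau W\sigma)+O(A/\ell).$$
For large $n$ the last term is at most $A/2$. Therefore
$$A=O(\tau W\sigma),\quad K=O(\sigma),\quad F=O(\tau\sigma),\quad R=O(\tau\ell W\sigma),\quad G=O(W\sigma).\tag{8}$$

**Bounding $Q$.** Say that a vertex is *released* when it becomes pending for any reason other than a dissolution. A vertex belongs to no set $C$ or $P$ before its first release. From one release to the next, the groups whose sets $C$ or $P$ contain it have strictly increasing levels. So $Q$ is at most $2L$ times the expected number of releases. These are of three types.

* Releases by a touch, a flush, or the vertex's own removal number at most $u+F+R$.
* Releases of assigned vertices number $O(bL\lambda\ell)K=O(bL\ell^2DW\sigma)$, by Lemma 9(c).
* Any other release wakes a sleeping vertex that has lost at least $\theta$ marks. Marks are created by insertions, by tracking, and by the extra scans of Lemma 10. Their expected number is
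$$O\big((D+L\theta)R+DA+D\tau G\big)=O(L\ell^2D\tau W\sigma).$$
So there are $O(L\ell DW\sigma)$ such releases.

It follows that
$$Q=O(bL^2\ell^2DW\sigma).\tag{9}$$
By the choice of $\varepsilon$, we have $b\varepsilon Q=O(L^2\ell^2/b)\,\sigma\le\sigma/2$. Thus $\sigma\le2u$.

Arc changes cause $O(U\log^2n)$ touches, by Fact 6. A reset causes $n$ touches and follows at least $n^2$ groups. So
$$u\le O(U\log^2n)+G/n=O(U\log^2n)+O(W/n)\,u.$$
Since $W=o(n)$, we conclude that $\sigma=O(U\log^2n)$.

### 4.6 Running time

Up to factors of $n^{o(1)}$, the costs are as follows. The counts come from Fact 6, (3), (8) and (9).

| Operation | Expected number | Cost of each |
|---|---|---|
| Arc change | $U$ | $D\tau$ |
| Insertion, removal, tracking or untracking | $\tau U$ | $D$ |
| Vertex of $C$ in an executed carry | $\tau U$ | $D$ |
| Other work for a vertex of $C$ or $P$ | $DU$ | $\tau$ |
| Sample, with its extra scans | $U$ | $D\tau$ |

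Ending a mark, a lock or an assignment is charged to creating it. The expected total time is
$$D\tau\,U\,n^{o(1)}=(\alpha^{2-1/r}+m^{1/r})\,U\,n^{o(1)}.$$
This proves Theorem 1. ∎
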